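\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rst}{r_{\mathrm{st}}}
\newcommand{\rloc}{r_{\mathrm{loc}}}
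\newcommand{\ts}{\theta^\star}
\newcommand{\mle}{\widehat\theta_{\mathrm{MLE}}}
\newcommand{\gmom}{\widehat\theta_{\mathrm{GMoM}}}
\newcommand{\toD}{\xrightarrow{\mathcal D}}
\newcommand{\Sb}{\mathsf S_\beta}

\title{Moments are asymptotically sufficient in low-SNR latent-variable models, uniformly in the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the generalized method of moments (GMoM) with maximum likelihood in Gaussian latent-variable models when the sample size $n$ and the signal-to-noise ratio (SNR) vary together. Balanov, Bendory, and Edidin matched the two asymptotic covariances at a locally identifiable signal by letting first $n\to\infty$ and then $\SNR\to0$, and left the joint regime open. We show that every such model has a finite order $r$ with the following property. With moments up to order $L\ge r$, the two estimators differ by $O_{\PP}(\SNR^{(L+1-r)/2}+n^{-1/2})$ standard errors, uniformly over all sample sizes and all signals, singular ones included. The moments are moreover asymptotically sufficient, and we find the exact order of their insufficiency in the worst case over $n$. For $L<r$, uniform sufficiency fails. Near a locally identifiable signal, $r$ is the local identifiability order. There we compute the leading constant of the efficiency loss and, for generic signals, the joint limit law. For $r\ge2$, the classical normal approximation holds if and only if $n\,\SNR^{2r-2}\to\infty$. In multi-reference alignment it therefore needs $n\gg\SNR^{-4}$, although $n\gg\SNR^{-3}$ is enough for recovery. The upper bounds extend to analytic non-Gaussian noise.
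\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In a Gaussian latent-variable model, each observation is a noisy image of an unknown signal under a hidden linear map. Gaussian mixtures, multi-reference alignment (MRA), and the basic model of cryo-electron microscopy all have this form~\cite{bandeira2023,fan2024}. At low signal-to-noise ratio (SNR) the hidden maps cannot be recovered, and the signal is estimated either by maximizing the marginal likelihood or by fitting a few empirical moments. The second route compresses the data, in one pass, to a vector whose size does not depend on the number of samples. This paper determines what that compression costs.

\paragraph{Sequential versus joint limits.}
Balanov, Bendory, and Edidin~\cite[Theorem~3.1]{bbe} proved that the optimally weighted generalized method of moments (GMoM), with moments up to order $L$, has relative efficiency loss $O(\SNR^{L+1-\rloc})$, where $\rloc\le L$ is the local identifiability order. Their theorem compares asymptotic covariances, so the sample size $n$ goes to infinity before the SNR goes to zero. It does not say how large $n$ has to be, and it requires an invertible Fisher information. In~\cite[Section~4]{bbe}, they ask for joint asymptotic normality, for the sample sizes at which the two methods are equally efficient, and for an extension beyond Gaussian noise. We answer the first two questions, and the third for analytic additive noise.

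\subsection{Problem formulation}

We use the model of~\cite{bbe}. The data $\cY=(y_1,\dots,y_n)$ are i.i.d.\ vectors in $\R^d$,
\begin{align}\label{eq:model}
 y_i=\beta A(Z_i)\ts+\xi_i,\qquad Z_i\sim\mu,\quad \xi_i\sim\cN(0,I_d),\quad \SNR\triangleq\beta^2,
\end{align}
with $Z_i$ unobserved and independent of $\xi_i$. The law $\mu$, the matrices $A(z)\in\R^{d\times m}$, and $\beta$ are known. Our only standing assumptions are that $\ts$ lies in a compact set $\Theta\subset\R^m$ and that $\|A(z)\|_{\mathrm{op}}\le a_{\max}$. Let $P_\theta$ and $p_\theta$ be the law and the density of one observation. Two parameters are \emph{equivalent} if they give the same law. A maximum-likelihood estimator (MLE) $\mle$ is any maximizer over $\Theta$ of $\mathcal L_n(\theta)=n^{-1}\sum_i\log p_\theta(y_i)$.

\paragraph{The GMoM estimator.}
Let $T_k(\theta)=\E[(A(Z)\theta)^{\otimes k}]$ be the signal moments. Let $\phi$ be the standard Gaussian density, and let $H_k=(-1)^k\nabla^k\phi/\phi$ be the Hermite tensors, whose means under $P_\theta$ are $\beta^kT_k(\theta)$. For a cutoff $L\ge1$, put
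\begin{align}
 \psi=(H_1,\dots,H_L),\qquad M_n=\frac1n\sum_{i=1}^n\psi(y_i),\qquad M(\theta)=\bigl(\beta^kT_k(\theta)\bigr)_{k\le L}.
\end{align}
Knowing $M_n$ is the same as knowing the empirical moments up to order $L$. Given a weighting matrix $\Omega$, a GMoM estimator $\gmom$ is any minimizer over $\Theta$ of
\begin{align}
 Q_n(\theta)=(M_n-M(\theta))^\top\Omega\,(M_n-M(\theta)).
\end{align}
The classical optimal weight~\cite{hansen} is $\Sigma_L(\ts)^{-1}$, where $\Sigma_L(\theta)$ is the covariance of $\psi$ under $P_\theta$. At $\beta=0$ this covariance is $\Sigma_L^{(0)}=\operatorname{diag}(1!\,I,\dots,L!\,I)$.

\paragraph{Comparing estimators.}
We use the Hellinger distance $d_H(\theta,\theta')=\|\sqrt{p_\theta}-\sqrt{p_{\theta'}}\|_{L^2}$. At a point where the Fisher information $\cI$ is invertible, $2\sqrt n\,d_H(\theta+h,\theta)\sim(n\,h^\top\cI h)^{1/2}$ as $h\to0$. Hence $\sqrt n\,d_H$ counts standard errors, in all directions at once, and it remains meaningful at singular points.

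\subsection{Main results}

\subsubsection{Equivalence of moments and likelihood in the joint regime}

The relevant moment order is the \emph{stable identifiability order} $\rst$: the least $r$ such that every signal moment is a Lipschitz function of $T_1,\dots,T_r$ on $\Theta$. It is always finite. It equals $\rloc$ when $\Theta$ is a small neighborhood of a locally identifiable signal.

\begin{thm}[Informal statement: equivalence for all sample sizes]
Let the SNR be sufficiently small.
\begin{enumerate}
\item \emph{(Estimators).} If $L\ge\rst$, then GMoM with the data-driven weights of~\cite{bbe} satisfies, uniformly in $n\ge1$ and $\ts\in\Theta$,
\[
 \sqrt n\,d_H(\gmom,\mle)=O_{\PP}\bigl(\SNR^{(L+1-\rst)/2}+n^{-1/2}\bigr).
\]
\item \emph{(Sufficiency).} If $L\ge\rst$, then for every $n$ the whole data set can be simulated from $M_n$, without knowing $\ts$, up to a total-variation error $O(\SNR^{(L+1-\rst)/2})$.
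\item \emph{(Converse).} If $L<\rst$, then in the worst case over $n$ and $\ts$ this error is at least $1/2-o(1)$, and no estimator based on $M_n$ attains the rate of the MLE.
\end{enumerate}
\end{thm}

The formal statements are Theorems~\ref{thm:est} and~\ref{thm:suff}. They replace the power of the SNR by an intrinsic quantity $\varepsilon_L(\beta)$, which is the exact order of the worst-case error in part~2 for every model. A variance loss is the square of a distance, so the exponent in part~1 corresponds to the one in~\cite{bbe}.

\subsubsection{Exact constants and the joint limit law}

\begin{thm}[Informal statement: local theory]
Let $\ts$ be a generic signal, and let $L\ge r=\rloc\ge2$.
\begin{enumerate}
\item The efficiency loss of~\cite{bbe} equals $(\Gamma_L+o(1))\,\SNR^{L+1-r}$, where $\Gamma_L$ is an explicit function of the derivative of the $(L+1)$-th signal cumulant.
\item In coordinates built from the moments, MLE and GMoM are asymptotically normal with the inverse Fisher covariance if and only if $n\,\SNR^r\to\infty$.
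\item In the original linear coordinates, the same holds if and only if $n\,\SNR^{2r-2}\to\infty$.
\end{enumerate}
\end{thm}

See Theorems~\ref{thm:const} and~\ref{thm:limit}. For cyclic MRA, $r=3$, and the simulations in~\cite[Section~4]{bbe} suggest that the covariance predictions become accurate along $n\propto\SNR^{-3}$. Part~3 shows that this boundary cannot persist as $\SNR\to0$. The asymptotic threshold is $\SNR^{-4}$.

\subsection{Related work}

The closest work is~\cite{bbe}, from which we take the model, the Hermite features, the informative layers, and the interpretation of the GMoM information as a projection of the score. A later paper by the same authors~\cite{bbe2} determines the sample complexity of general weak-signal models, non-Gaussian ones included, when signal strength and target accuracy vanish together. It shows that likelihood and moment estimators attain the same rate up to constants, as do earlier results for orbit recovery~\cite{bandeira2020,bandeira2023}. Our results concern the finer scale on which the two estimators coincide.

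Low-SNR expansions of the likelihood, including their cumulant form, were developed in~\cite{fan2023,katsevich,fan2024}. Fan, Sun, Wang, and Wu~\cite{fan2023} showed for finite groups that the likelihood is locally convex in coordinates given by invariant polynomials, and that it need not be so in linear coordinates. Our moment coordinates are theirs, adapted to~\eqref{eq:model}. The effect behind the exponent $2r-2$ is known in nonlinear regression as parameter-effects curvature~\cite{bates}.

Several tools come from elsewhere. Belkin and Sinha~\cite{belkin} used the ideal generated by moment differences to show that finitely many moments identify a polynomial family. We bound the coefficients in that ideal by polynomial division, as is done for Bautin ideals in~\cite{francoise}. For finite mixtures, the equivalence of Hellinger and moment distances is due to~\cite{wuyang,doss}. The notion of insufficiency is Le Cam's~\cite{lecam}. Lemma~\ref{lem:proj} is a quantitative form of the almost-everywhere uniqueness of nearest points~\cite{erdos}, and its proof uses the segment argument of Stechkin~\cite{stechkin}.

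\section{Statistical model and geometric preliminaries}

\paragraph{Notation.}
Symmetric tensors are written in orthonormal coordinates, and $\|\cdot\|$ is the Euclidean norm. We put $T_{\le k}=(T_1,\dots,T_k)$ and
\[
 \Delta_k(\theta,\theta')=\|T_{\le k}(\theta)-T_{\le k}(\theta')\|,\qquad d_M(\theta,\theta')=\|M(\theta)-M(\theta')\|.
\]
The space of polynomials of degree at most $J$ on $\R^d$ is $\cP_J$, and $N$ is the dimension of $\psi$. We write $\PP_\theta=P_\theta^{\otimes n}$. Throughout, $0<\beta\le\beta_0$ for a small constant $\beta_0\le 1$. The positive constants $\beta_0,c,C,n_0$ may depend on $A,\mu,\Theta,L$ and may change from line to line. They never depend on $n$, $\beta$, or the position of the true parameter in $\Theta$. We write $a\asymp b$ for $cb\le a\le Cb$. To avoid trivialities, $\Theta$ contains two inequivalent points.

\subsection{The stable identifiability order}

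\begin{definition}[Stable identifiability order]
The order $\rst=\rst(\Theta)$ is the least $r\ge1$ such that, for every $k$, there is $C_k<\infty$ with $\|T_k(\theta)-T_k(\theta')\|\le C_k\Delta_r(\theta,\theta')$ for all $\theta,\theta'\in\Theta$.
\end{definition}

The following result, proved in Appendix~\ref{app:finite}, is the reason why no identifiability assumption is needed.

\begin{proposition}[Finiteness and geometric growth]\label{prop:finite}
The order $\rst$ is finite, and $\|T_k(\theta)-T_k(\theta')\|\le C^k\Delta_{\rst}(\theta,\theta')$ for all $k\ge1$ and $\theta,\theta'\in\Theta$.
\end{proposition}

\paragraph{Example: mixtures and orbit recovery.}
If every $T_k$ is a polynomial in $T_{\le r}$, then $\rst\le r$. By Newton's identities applied to one-dimensional projections, an equal-weight mixture with $K$ components has $\rst\le K$. In orbit recovery under a compact group with Haar measure, the entries of $T_k$ span the invariants of degree $k$. So $\rst$ is at most the degree in which the invariant ring is generated, and at most $|G|$ for a finite group $G$ by Noether's bound.

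\paragraph{Example: cyclic MRA.}
Here $A(Z)$ is a uniform cyclic shift of $\R^d$, $d\ge3$. In Fourier coordinates, the nonzero entries of $T_k$ are the products $\widehat\theta_{j_1}\cdots\widehat\theta_{j_k}$ with $j_1+\dots+j_k\equiv0\pmod d$. Suppose that $\widehat\theta_j\ne0$ on $\Theta$ for all $j\not\equiv0$. The identity $\widehat\theta_a\widehat\theta_b=(\widehat\theta_a\widehat\theta_b\widehat\theta_{-a-b})\,\widehat\theta_{a+b}/|\widehat\theta_{a+b}|^2$ expresses each entry as a smooth function of $T_{\le3}$, so $\rst\le3$. If $\Theta$ is a ball around the origin, then $\rst=d$, because moments of order less than $d$ do not see the phase of a signal supported on the frequencies $\pm1$.

\subsection{Local identifiability and moment coordinates}\label{sec:local}

For the local results we follow~\cite{bbe}. Fix $\ts$, and let $W\neq\{0\}$ be the normal space to its equivalence class, so that $\ts+W$ parametrizes the nearby classes. Define
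\[
 V_k=\{h\in W: DT_j(\ts)[h]=0\text{ for all }j<k\},\qquad U_k=V_k\cap V_{k+1}^\perp.
\]
The \emph{local identifiability order} $\rloc$ is the least $r$ with $V_{r+1}=\{0\}$. In local statements we assume that it is finite. Then $W=U_1\oplus\dots\oplus U_{\rloc}$, and each $B_k\triangleq DT_k(\ts)|_{U_k}$ is injective. For $u\in W$ we write $u_k=\Pi_{U_k}u$ for the orthogonal projection onto the $k$-th layer. The local parameter set is
\[
 \Theta_\star=\{\ts+w:\ w\in W,\ \|w\|\le\delta\},
\]
where $\delta>0$ is small and fixed. We call $\ts$ \emph{regular} if each $DT_{\le k}(\ts+w)|_W$, $k\le\rloc$, has constant rank for $w\in W$ near $0$. This holds whenever each of these $DT_{\le k}$ has its maximal rank at $\ts$, and hence for generic signals.

The kernel of $DT_{\le k}(\ts)|_W$ is $V_{k+1}$, on which $\Pi_{U_k}$ vanishes. So there is a linear map $\Phi_k$ into $U_k$ with $\Phi_kDT_{\le k}(\ts)|_W=\Pi_{U_k}$. The \emph{moment coordinates} are
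\begin{align}\label{eq:chart}
 \varphi_k(w)=\Phi_k\bigl(T_{\le k}(\ts+w)-T_{\le k}(\ts)\bigr),\qquad \varphi=\varphi_1+\dots+\varphi_{\rloc}.
\end{align}
The next lemma is proved in Appendix~\ref{app:chart}.

\begin{lem}[Moment coordinates]\label{lem:chart}
If $\delta$ is small enough, then $\rst(\Theta_\star)=\rloc$, and $\varphi$ is a diffeomorphism near $\{\|w\|\le\delta\}$ with $D\varphi(0)=I_W$. If $\ts$ is regular, then $T_{\le k}(\ts+w)$ is a smooth function of $\varphi_1(w),\dots,\varphi_k(w)$ for each $k\le\rloc$.
\end{lem}

\subsection{Measures of information loss}

The moments would be exactly sufficient if every log-likelihood ratio belonged to $\cP_L$. We measure the failure of this property by
\begin{align}\label{eq:eps}
 \varepsilon_L(\beta)\triangleq\sup_{\theta,\theta'\in\Theta:\ P_\theta\ne P_{\theta'}}\ \frac{\inf_{q\in\cP_L}\|\log(p_\theta/p_{\theta'})-q\|_{L^2(\phi)}}{d_H(\theta,\theta')}.
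\end{align}
Its operational counterpart is the following version of Le Cam's insufficiency.

\begin{definition}[Insufficiency]
For a Markov kernel $\mathsf K$ from $\R^N$ to $(\R^d)^n$, let $\cY'$ be drawn from $\mathsf K(M_n,\cdot)$. Put
\[
 \eta_{n,L}(\beta)\triangleq\inf_{\mathsf K}\ \sup_{\theta\in\Theta}\ \TV\bigl(\mathrm{Law}_\theta(M_n,\cY),\ \mathrm{Law}_\theta(M_n,\cY')\bigr).
\]
\end{definition}

Applying a statistical procedure to $\cY'$ in place of $\cY$ changes the risk of any loss with values in $[0,1]$ by at most this total-variation distance. In particular, $\eta_{n,L}$ bounds the Le Cam distance between observing $\cY$ and observing $M_n$.

\section{The statistical efficiency of moments in the joint regime}

\subsection{Equivalence of GMoM and maximum likelihood}

The following theorem is our main result on estimators. Its proof is in Appendix~\ref{app:est}.

\begin{thm}[Uniform equivalence of the estimators]\label{thm:est}
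Let $L\ge\rst$. Then $\varepsilon_L(\beta)\le C\beta^{L+1-\rst}$. Moreover, there are constants $\omega_0>0$ and, for each $\gamma\in(0,1)$, $C_\gamma<\infty$ with the following property. For all $n\ge1$, $\beta\le\beta_0$, and $\ts\in\Theta$, with probability at least $1-\gamma$, every MLE and every GMoM estimator whose symmetric weight satisfies $\omega\triangleq\|\Omega-\Sigma_L(\ts)^{-1}\|_{\mathrm{op}}\le\omega_0$ obey
\begin{align}
 \sqrt n\,d_H(\mle,\ts)&\le C_\gamma,\label{eq:rate}\\
 \sqrt n\,d_H(\gmom,\mle)&\le C_\gamma\bigl(\varepsilon_L(\beta)+n^{-1/2}+\omega\bigr),\label{eq:close}\\
 n\bigl(\mathcal L_n(\mle)-\mathcal L_n(\gmom)\bigr)&\le C_\gamma\bigl(\varepsilon_L(\beta)+n^{-1/2}+\omega\bigr)^2.\label{eq:gap}
\end{align}
\end{thm}

The weight may depend on the data. Algorithm~1 of~\cite{bbe} uses $\Omega=(\widehat\Sigma+cn^{-1/2}I)^{-1}$, where $\widehat\Sigma$ is the sample covariance of the features. By Chebyshev's inequality it has $\omega=O_{\PP}(n^{-1/2})$, uniformly in $\beta$ and $\ts$. For bounded $n$, where $\omega\le\omega_0$ may fail, \eqref{eq:close} is trivial. The fixed weight $(\Sigma_L^{(0)})^{-1}$ has $\omega=O(\beta)$. For both choices, the distance in~\eqref{eq:close} tends to zero as $n\to\infty$ and $\beta\to0$ at arbitrary relative rates. This includes sample sizes at which neither estimator is consistent.

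\subsection{Asymptotic sufficiency of the moments}

The next theorem concerns all statistical procedures at once. It is proved in Appendix~\ref{app:suff}, together with its corollary.

\begin{thm}[Exact order of the insufficiency]\label{thm:suff}
Let $L\ge1$ and $\beta\le\beta_0$.
\begin{enumerate}
\item \emph{(Small samples).} For every $n$, $\eta_{n,L}(\beta)\le C\sqrt n\,\beta^{L+1}$.
\item \emph{(All sample sizes).} If $L\ge\rst$, then $\sup_n\eta_{n,L}(\beta)\asymp\varepsilon_L(\beta)\le C\beta^{L+1-\rst}$.
\item \emph{(Converse).} If $L<\rst$, then $\sup_n\eta_{n,L}(\beta)\ge\frac12-C\beta$. In addition, for every $t>0$ and all estimators $\check\theta_n$ that are functions of $M_n$,
\[
 \sup_{n}\ \sup_{\theta\in\Theta}\ \PP_\theta\bigl(\sqrt n\,d_H(\check\theta_n,\theta)>t\bigr)\ge\tfrac12-C\beta.
\]
\end{enumerate}
\end{thm}

\begin{corollary}[Reduction to tensor denoising]\label{cor:gauss}
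Let $L\ge\rst$. Consider the experiment of observing $\beta^kT_k(\theta)+\sqrt{k!/n}\,G_k$ for $k\le L$, where the $G_k$ are independent standard Gaussian symmetric tensors. Its Le Cam distance to~\eqref{eq:model}, over all of $\Theta$, tends to zero as $n\to\infty$ and $\beta\to0$ at arbitrary relative rates.
\end{corollary}

\subsection{The leading constant of the efficiency loss}

We now take $\Theta=\Theta_\star$ and write $r=\rloc$. Let $\cI_\beta$ be the Fisher information at $\ts$ restricted to $W$. Let $\cI_{\mathrm{GMoM}}$ be the restriction of $DM(\ts)^\top\Sigma_L(\ts)^{-1}DM(\ts)$ to $W$. The worst-direction efficiency loss of~\cite{bbe} is
\[
 \mathcal E_{\mathrm{op}}=\bigl\|\cI_\beta^{1/2}\cI_{\mathrm{GMoM}}^{-1}\cI_\beta^{1/2}-I_W\bigr\|_{\mathrm{op}}.
\]
Let $\kappa_k(\theta)$ be the $k$-th cumulant tensor of $A(Z)\theta$, and put
\begin{align}
 \Gamma_L\triangleq\frac{r!}{(L+1)!}\ \max_{0\ne h\in U_r}\frac{\|D\kappa_{L+1}(\ts)[h]\|^2}{\|DT_r(\ts)[h]\|^2}.
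\end{align}

\begin{thm}[Exact constant and sharpness]\label{thm:const}
Let $L\ge r$.
\begin{enumerate}
\item For all $h\in W$,
\begin{align}\label{eq:infogap}
 h^\top(\cI_\beta-\cI_{\mathrm{GMoM}})h=\frac{\SNR^{L+1}}{(L+1)!}\Bigl(\|D\kappa_{L+1}(\ts)[h]\|^2+O(\beta\|h\|^2)\Bigr).
\end{align}
Moreover, $\mathcal E_{\mathrm{op}}=(\Gamma_L+O(\beta))\,\SNR^{L+1-r}$.
\item If $\Gamma_L>0$, then $\varepsilon_L(\beta)\asymp\beta^{L+1-r}$.
\item If $\Gamma_L>0$ and $\ts$ is regular, then $\eta_{n,L}(\beta)\asymp\beta^{L+1}\min\{\sqrt n,\beta^{-r}\}$ for all $n\ge n_0$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:const}. At fixed $\beta$, the difference between an efficient estimator and GMoM has asymptotic covariance $\cI_{\mathrm{GMoM}}^{-1}-\cI_\beta^{-1}$~\cite{hausman}. So when $\Gamma_L>0$, the term $\varepsilon_L(\beta)$ in~\eqref{eq:close} cannot be replaced by one of smaller order.

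\paragraph{Example: cyclic MRA.}
Suppose that $\widehat\theta^\star_j\ne0$ for all $j\not\equiv0$. Then $\ts$ is regular, $r=3$, and $U_3$ consists of the Fourier-phase directions~\cite{fan2023}. Let $3\le L<d$. No proper nonempty part of the list $(1,\dots,1,-L)$ of $L+1$ frequencies sums to zero modulo $d$. The corresponding entry of $\kappa_{L+1}$ is therefore the moment $\widehat\theta_1^{\,L}\widehat\theta_{-L}$. It has nonzero derivative in the phase of $\widehat\theta_1$, so $\Gamma_L>0$ and all the exponents above are attained. For $d=L=3$, in contrast, $\kappa_4$ depends only on $|\widehat\theta_1|$. Then $\Gamma_3=0$, and the bound of~\cite{bbe} is not attained.

\subsection{The joint limit law}

Define the layer scaling and the limiting information by
\[
 \Sb=\sum_{k\le r}\beta^k\Pi_{U_k},\qquad \cJ=\bigoplus_{k\le r}\frac{B_k^\top B_k}{k!}.
\]
A weight is \emph{block-isotropic} if it equals $\operatorname{diag}(c_1I,\dots,c_LI)$ with all $c_k>0$. We write $B^\dagger=(B^\top B)^{-1}B^\top$.

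\begin{thm}[Joint limit law]\label{thm:limit}
Let $\ts$ be regular, let $L\ge r=\rloc$, and let $\beta=\beta_n\to0$ with $n\,\SNR^r\to\infty$. Let $\ts+\widehat w$ be an MLE over $\Theta_\star$, or a GMoM estimator over $\Theta_\star$ whose weight converges in probability to a block-isotropic matrix. Let $u\sim\cN(0,\cJ^{-1})$.
\begin{enumerate}
\item \emph{(Moment coordinates).} We have $\sqrt n\,\cI_\beta^{1/2}\varphi(\widehat w)\toD\cN(0,I_W)$. In this normalization, any two of the estimators differ by $o_{\PP}(1)$.
\item \emph{(Linear coordinates).} Let $r\ge3$ and $\lambda_n=(n\,\SNR^{2r-2})^{-1/2}$. Then
\begin{align*}
 \sqrt n\,\Sb\widehat w&\toD u-\lambda B_2^\dagger T_2(u_r)&&\text{if }\lambda_n\to\lambda<\infty,\\
 \lambda_n^{-1}\sqrt n\,\Sb\widehat w&\toD-B_2^\dagger T_2(u_r)&&\text{if }\lambda_n\to\infty.
\end{align*}
The vector $B_2^\dagger T_2(u_r)$ is almost surely nonzero and has nonzero mean.
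\item \emph{(Threshold).} For $r\ge2$, the classical limit $\sqrt n\,\cI_\beta^{1/2}\widehat w\toD\cN(0,I_W)$ holds if and only if $n\,\SNR^{2r-2}\to\infty$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:limit}. The theorem covers the data-driven, zero-signal, and identity weights. The hypothesis $n\,\SNR^r\to\infty$ is necessary for either Gaussian limit. Indeed, $\Theta_\star$ is bounded, so the $U_r$-components of $\sqrt n\,\Sb\widehat w$ and $\sqrt n\,\Sb\varphi(\widehat w)$ are $O(\sqrt n\beta^r)$.

The exponent $2r-2$ has a simple origin. The second moment is estimated to accuracy $n^{-1/2}\beta^{-2}$, while the error in the top layer has size $n^{-1/2}\beta^{-r}$. The estimator therefore moves along a level set of $T_2$. This set is always curved, because $\tr T_2(h)=\E\|A(Z)h\|^2$ is a positive quadratic form on $W$. The deviation from its tangent space has size $n^{-1}\beta^{-2r}$, and it is negligible only if $n\gg\beta^{-(4r-4)}$.

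The local results also apply to global estimators, once the sample is large enough to find the right neighborhood.

\begin{corollary}[Global estimators]\label{cor:global}
Let $\Theta\supseteq\Theta_\star$ and $L\ge g\ge\rloc$. Suppose that every $\theta\in\Theta$ for which $\Delta_g(\theta,\ts)$ is small enough is equivalent to a point of $\Theta_\star$. Suppose also that $n\,\SNR^g\to\infty$, and that the weight has eigenvalues in $[c,C]$ with probability tending to one. Then, with probability tending to one, each estimator over $\Theta$ is equivalent to an estimator of the same kind over $\Theta_\star$.
\end{corollary}

The hypothesis on $\Delta_g$ holds if the equivalence classes are the orbits of a compact group of orthogonal maps and $T_{\le g}$ identifies the orbit of $\ts$. In that case $\theta$ is close to the orbit by compactness, and its representative nearest to $\ts$ lies in $\ts+W$. For generic signals one may then take $g$ to be the global identifiability order of~\cite{bbe}.

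\subsection{Non-Gaussian noise}

Let the noise $\xi_i$ in~\eqref{eq:model} have a known smooth density $f>0$.

\begin{assum}[Analytic noise]\label{ass:noise}
There are $a,K>0$ and a function $\cW_0\ge1$, with all moments finite under $f$, such that for all $y\in\R^d$, $\|v\|\le a$, and $k\ge0$,
\[
 \|\nabla^kf(y-v)\|\le k!\,K^k\,\cW_0(y)f(y),\qquad f(y)\le\cW_0(y)f(y-v).
\]
\end{assum}

By Cauchy's estimates, Student, Cauchy, and product logistic densities satisfy the assumption with constant $\cW_0$. Put $H_k=(-1)^k\nabla^kf/f$. Let $\cP_J$ now denote the span of the constants and of all products of entries of $H_{k_1},\dots,H_{k_j}$ with $k_1+\dots+k_j\le J$. For Gaussian noise this is the same space as before. Take for $\psi$ a basis of $\{q\in\cP_L:\int qf=0\}$, and put $M(\theta)=\int\psi\,p_\theta$.

\begin{thm}[Analytic noise]\label{thm:noise}
Under Assumption~\ref{ass:noise}, let $L\ge\rst$. With these features, \eqref{eq:rate}--\eqref{eq:gap} hold with $\beta^{L+1-\rst}$ in place of $\varepsilon_L(\beta)$, and $\sup_n\eta_{n,L}(\beta)\le C\beta^{L+1-\rst}$.
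\end{thm}

The proof is in Appendix~\ref{app:noise}.

\section{Discussion and outlook}

At low SNR, the agreement between GMoM and maximum likelihood does not come from their sharing a Gaussian limit. It holds below the recovery threshold, at singular signals, and in the range $\SNR^{-r}\ll n\lesssim\SNR^{-(2r-2)}$, where neither estimator is asymptotically normal in linear coordinates. In that range, confidence regions should be built in moment coordinates. Several questions remain open.

\paragraph{Growing dimension.}
Our constants depend on the model, and Proposition~\ref{prop:finite} gives no useful control on this dependence. We do not treat the high-dimensional problem raised in~\cite{bbe}.

\paragraph{Finer optimality.}
Theorem~\ref{thm:suff} gives the exact order of the insufficiency. We have not determined the exact order of the Le Cam distance, which may be smaller. We also do not know whether the term $n^{-1/2}$ in~\eqref{eq:close} can be removed when $\Omega=\Sigma_L(\ts)^{-1}$. For non-Gaussian noise we prove only upper bounds.

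\paragraph{Computation.}
The results concern exact optimizers. By~\eqref{eq:gap}, an algorithm that minimizes the moment criterion also nearly maximizes the likelihood, but we give no such algorithm.

\appendix
\section*{Appendix}

\paragraph{Appendix organization.}
Appendix~\ref{app:prelim} proves the two preliminary results. Appendix~\ref{app:exp} develops uniform expansions of the likelihood. Appendices~\ref{app:est} and~\ref{app:suff} prove the two global theorems. Appendix~\ref{app:local} contains the local theory, and Appendix~\ref{app:noise} treats non-Gaussian noise.

\section{Preliminaries}\label{app:prelim}

\subsection{Proof of Proposition~\ref{prop:finite}}\label{app:finite}

\paragraph{Step 1: A weighted norm.}
Write $x=(\theta,\theta')\in\R^{2m}$. Let $\mathfrak I\subset\R[x]$ be the ideal generated by the entries of $T_k(\theta)-T_k(\theta')$, $k\ge1$. It has a finite monic Gr\"obner basis $g_1,\dots,g_s$ for the lexicographic order~\cite[Chapter~2]{cox}. That is, the leading monomial of each nonzero element of $\mathfrak I$ is divisible by the leading monomial $x^{\alpha_j}$ of some $g_j$. Each $g_j$ is a polynomial combination of finitely many generators. Hence there is $L_0$ such that $\max_j|g_j|\le C\Delta_{L_0}$ on $\Theta^2$.

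Let $b\ge2$ be an integer larger than every exponent occurring in the $g_j$, and put $\varrho_i=K^{b^{2m-i}}$. For $F=\sum F_\alpha x^\alpha$, define the submultiplicative norm $\|F\|_\varrho=\sum|F_\alpha|\varrho^\alpha$. On exponents with entries less than $b$, the lexicographic order is the order of integers written in base $b$. So each non-leading monomial of $g_j$ has $\varrho^\alpha\le\varrho^{\alpha_j}/K$. Choose $K\ge1$ so large that $\|g_j-x^{\alpha_j}\|_\varrho\le\frac12\varrho^{\alpha_j}$ for all $j$, and $|x_i|\le K\le\varrho_i$ on $\Theta^2$.

\paragraph{Step 2: Division.}
Let $F\in\mathfrak I$ have leading term $cx^\alpha$, divisible by $x^{\alpha_j}$. Then $F-cx^{\alpha-\alpha_j}g_j$ lies in $\mathfrak I$, has a smaller leading monomial, and has norm at most $\|F\|_\varrho-\frac12|c|\varrho^\alpha$. Repeating this step, we reach $0$ after finitely many steps, and the numbers $|c|\varrho^\alpha$ sum to at most $2\|F\|_\varrho$. Since $|x^{\alpha-\alpha_j}|\le\varrho^\alpha$ on $\Theta^2$, we obtain there
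\[
 |F|\le2\|F\|_\varrho\max_j|g_j|\le C\|F\|_\varrho\,\Delta_{L_0}.
\]
Each of the $d^k$ entries of $T_k$ is an average of products of $k$ linear forms with bounded coefficients, so its norm is at most $C^k$. Therefore $\|T_k(\theta)-T_k(\theta')\|\le C^k\Delta_{L_0}$, and $\rst\le L_0$. Finally, $\Delta_{L_0}\le C\Delta_{\rst}$ by the definition of $\rst$.\qed

\subsection{Proof of Lemma~\ref{lem:chart}}\label{app:chart}

Write $r=\rloc$. By construction, $D\varphi(0)=\sum_k\Pi_{U_k}=I_W$. So for small $\delta$, the map $\varphi$ is a diffeomorphism with Lipschitz inverse. It is an affine function of $T_{\le r}$, which gives $\|w-w'\|\le C\Delta_r(\ts+w,\ts+w')$ and $\rst\le r$. If $r\ge2$ and $0\ne h\in U_r$, then $\Delta_{r-1}(\ts+th,\ts)=O(t^2)$, while $\Delta_r(\ts+th,\ts)\asymp|t|$. Hence $\rst=r$.

Let $\ts$ be regular. The map $(\varphi_1,\dots,\varphi_k)$ is an affine function of $T_{\le k}$. Near $0$, both maps have rank $\dim(U_1\oplus\dots\oplus U_k)$, so their differentials have the same kernel. Thus, in the coordinates $\varphi$, the derivatives of $T_{\le k}$ with respect to $\varphi_{k+1},\dots,\varphi_r$ vanish on a ball around $0$.\qed

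\section{Uniform expansions of the likelihood}\label{app:exp}

In Appendices~\ref{app:exp}--\ref{app:suff} we write $r=\rst$ and $\Delta=\Delta_r$. Let $R_\theta=p_\theta/\phi$ and $\ell_\theta=\log R_\theta$. The symbol $\cW$ denotes an envelope $Ce^{C\|y\|}$, which may change from line to line. The generating function of the Hermite tensors gives
\begin{align}\label{eq:series}
 R_\theta(y)=\E\exp\Bigl(\beta\langle y,A(Z)\theta\rangle-\tfrac{\beta^2}2\|A(Z)\theta\|^2\Bigr)=\sum_{k\ge0}\frac{\beta^k}{k!}\langle T_k(\theta),H_k(y)\rangle.
\end{align}
The first expression shows that, for $\theta$ in a bounded set and $|\beta|\le\beta_0$,
\begin{align}\label{eq:env}
 R_\theta^{-1}\le\cW,\qquad|\partial^\alpha_{\theta,\beta}R_\theta|\le\cW\quad\text{for each fixed multi-index }\alpha.
\end{align}
In particular, every envelope has bounded moments under $\phi$ and under all $P_\theta$. Also $H_k(y)=\E(y+i\xi)^{\otimes k}$, so $\|H_k(y)\|\le\E(\|y\|+\|\xi\|)^k\le k!\,\E e^{\|y\|+\|\xi\|}$. Hence, with $K$ and $\cW$ independent of $k$,
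\begin{align}\label{eq:hermite}
 \|H_k\|\le k!\,K^k\cW.
\end{align}

\begin{lem}[Basic estimates]\label{lem:basic}
For all $\theta,\theta'\in\Theta$:
\begin{enumerate}
\item $d_M\le C\beta$, $\|\Sigma_L(\theta)-\Sigma_L^{(0)}\|_{\mathrm{op}}\le C\beta$, and $cI\preceq\Sigma_L(\theta)\preceq CI$.
\item $|R_\theta-R_{\theta'}|+|\ell_\theta-\ell_{\theta'}|\le(d_M+\beta^{L+1}\Delta)\cW$, and $d_M\le Cd_H$.
\item If $L\ge r$, then $\beta^r\Delta\le Cd_M$ and $d_H^2\le\chi^2(P_\theta,P_{\theta'})\le Cd_M^2$. In particular, $d_H\asymp d_M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from $|R_\theta-1|\le\beta\cW$, which is a consequence of~\eqref{eq:env}. For part 2, subtract the series~\eqref{eq:series}. The terms with $k\le L$ are bounded by $d_M\cW$. By~\eqref{eq:hermite} and Proposition~\ref{prop:finite}, the others sum to at most $\sum_{k>L}(C\beta)^k\Delta\cW$. The bound for $\ell_\theta$ follows from $R_\theta^{-1}\le\cW$. Applying the Cauchy--Schwarz inequality to $M(\theta)-M(\theta')=\int\psi\,(p_\theta-p_{\theta'})$ gives $d_M\le Cd_H$. In part 3, the first bound is immediate from the form of $M$, and the second then follows from part 2.
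\end{proof}

Write $P_\theta g=\int g\,dP_\theta$, $\widehat P_ng=n^{-1}\sum_ig(y_i)$, and $\G_n^\theta g=\sqrt n(\widehat P_n-P_\theta)g$.

\begin{definition}[Tame families]
A family $\mathcal F$ of functions, which may depend on $\beta$, is \emph{tame} if $|g|\le\cW$ for all $g\in\mathcal F$ and $\E_\theta\sup_{g\in\mathcal F}|\G_n^\theta g|^2\le C$, uniformly in $n$, $\beta$, and $\theta\in\Theta$.
\end{definition}

Bounded subsets of $\cP_J$ are tame, and so are sums and bounded multiples of tame families. Hence a family stays tame if we subtract from each member its projection onto $\cP_L$, in $L^2(\phi)$ or in $L^2(P_\theta)$. The families below depend continuously on a pair of inequivalent parameters. The suprema may therefore be taken over countable sets, and are measurable.

Let $\ell_\theta\sim\sum_j\beta^j\ell_\theta^{(j)}$ be the Taylor expansion at $\beta=0$. By~\eqref{eq:series}, $\ell^{(j)}_\theta$ is a linear combination of products of entries of Hermite tensors of total order $j$, so it lies in $\cP_j$. Put $q_\theta^J=\sum_{j\le J}\beta^j\ell^{(j)}_\theta$.

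\begin{lem}[Taylor remainder]\label{lem:taylor}
For each $J\ge1$ there is a tame family $\{g_{\theta,\theta'}\}$ such that
\[
 \ell_\theta-\ell_{\theta'}=q_\theta^J-q_{\theta'}^J+\beta^{J+1}\Delta(\theta,\theta')\,g_{\theta,\theta'}\qquad(\theta,\theta'\in\Theta).
\]
\end{lem}

\begin{proof}
If $\Delta=0$, then all moments agree, $\ell_\theta=\ell_{\theta'}$ for all $\beta$, and we take $g=0$. Let $\Delta>0$.

\paragraph{Step 1: Factoring out the moment differences.}
We have $\ell_\theta-\ell_{\theta'}=(R_\theta-R_{\theta'})\,w$, where $w=\int_0^1(tR_\theta+(1-t)R_{\theta'})^{-1}dt$. Let $w_i\in\cP_i$ be the Taylor coefficients of $w$ in $\beta$, and put $w^{[j]}=\beta^{-j}(w-\sum_{i<j}\beta^iw_i)$. Let $x=(\theta,\theta')$ range over a ball $\mathcal B\supset\Theta^2$. By~\eqref{eq:env} and the integral form of Taylor's remainder, $|\partial_x^\alpha w^{[j]}|\le\cW$ for $|\alpha|\le m+1$ and $0\le j\le J$. Multiplying $w$ by the series for $R_\theta-R_{\theta'}$, we find that $\ell_\theta-\ell_{\theta'}$ is a polynomial of degree at most $J$ in $\beta$, plus $\beta^{J+1}\Delta\,g_{\theta,\theta'}$, where
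\begin{align}\label{eq:g}
 g_{\theta,\theta'}=\sum_{k\ge1}\frac{\beta^{(k-J-1)_+}}{k!}\Bigl\langle\frac{T_k(\theta)-T_k(\theta')}{\Delta},\ H_k\,w^{[(J+1-k)_+]}\Bigr\rangle.
\end{align}
By Proposition~\ref{prop:finite} and~\eqref{eq:hermite}, the $k$-th term is at most $\beta^{(k-J-1)_+}C^k\cW$. So $|g_{\theta,\theta'}|\le\cW$ for small $\beta$. By uniqueness of Taylor expansions, the polynomial part is $q^J_\theta-q^J_{\theta'}$.

\paragraph{Step 2: The empirical process.}
The ball $\mathcal B$ has dimension $2m$, so Sobolev's inequality gives $\sup_{\mathcal B}|F|^2\le C\sum_{|\alpha|\le m+1}\int_{\mathcal B}|\partial^\alpha F|^2$. Fix $\theta_0\in\Theta$, and apply this inequality to each coordinate of $x\mapsto\G^{\theta_0}_n(H_kw^{[j]})$. Since $\E_{\theta_0}|\G_n^{\theta_0}g|^2\le P_{\theta_0}g^2$, we get
\[
 \Bigl(\E_{\theta_0}\sup_{x\in\mathcal B}\|\G_n^{\theta_0}(H_kw^{[j]})\|^2\Bigr)^{1/2}\le C\,k!\,K^k.
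\]
The other factor in the $k$-th inner product of~\eqref{eq:g} has norm at most $C^k$ for every pair. Summing over $k$ with Minkowski's inequality proves tameness.
\end{proof}

Let $\ell_\theta^\perp$ be $\ell_\theta$ minus its $L^2(\phi)$-projection onto $\cP_L$. Put $e(\theta,\theta')=\|\ell_\theta^\perp-\ell^\perp_{\theta'}\|_{L^2(\phi)}$, which is the numerator in~\eqref{eq:eps}. Applying the same projection to Lemma~\ref{lem:taylor} gives
\begin{align}\label{eq:perp}
 \ell_\theta^\perp-\ell_{\theta'}^\perp=\pi^J_{\theta,\theta'}+\beta^{J+1}\Delta\,g,
\end{align}
where $\pi^J_{\theta,\theta'}\in\cP_J$ is orthogonal to $\cP_L$ and $g$ ranges over a tame family. For $J=L$ we have $\pi^L_{\theta,\theta'}=0$.

\begin{lem}[The non-polynomial part]\label{lem:perp}
Let $L\ge r$. Then $\varepsilon_L(\beta)\le C\beta^{L+1-r}$. Either $\varepsilon_L\equiv0$, or $\varepsilon_L(\beta)\ge c\beta^s$ for some integer $s$. In both cases there is a tame family $\{g_{\theta,\theta'}\}$ with
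\begin{align}\label{eq:tame}
 \ell_\theta^\perp-\ell_{\theta'}^\perp=\varepsilon_L(\beta)\,d_M(\theta,\theta')\,g_{\theta,\theta'}.
\end{align}
\end{lem}

\begin{proof}
Equation~\eqref{eq:perp} with $J=L$ and Lemma~\ref{lem:basic} give $e\le C\beta^{L+1}\Delta\le C\beta^{L+1-r}d_H$.

Suppose that $\ell^{(s)}_\theta-\ell^{(s)}_{\theta'}\notin\cP_L$ for some pair and some $s$. Taking the least such $s$ for this pair, \eqref{eq:perp} gives $e(\theta,\theta')\ge c\beta^s$, and hence $\varepsilon_L(\beta)\ge c\beta^s$. Now choose $J\ge s+r$. The last term in~\eqref{eq:perp} is then $O(\varepsilon_Ld_M)$ times a member of a tame family. Since $e\le C\varepsilon_Ld_M$, the polynomial $\pi^J_{\theta,\theta'}$ has norm $O(\varepsilon_Ld_M)$. This proves~\eqref{eq:tame}.

Otherwise, every Taylor coefficient of every $\ell_\theta-\ell_{\theta'}$ lies in $\cP_L$. Fix a unisolvent set of nodes for $\cP_L$. At each $y$, the difference between $\ell_\theta-\ell_{\theta'}$ and its interpolant is real-analytic in $\beta\in\R$, with vanishing Taylor series at $0$. So $\ell_\theta-\ell_{\theta'}\in\cP_L$ and $\varepsilon_L\equiv0$, and~\eqref{eq:tame} holds with $g=0$.
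\end{proof}

\section{Equivalence of the estimators}\label{app:est}

Let $L\ge r$ and fix $\ts\in\Theta$. Write $P=P_{\ts}$, $\G_n=\G_n^{\ts}$, $\Sigma=\Sigma_L(\ts)$, and $\varepsilon=\varepsilon_L(\beta)$. Define
\[
 \bar\psi=\Sigma^{-1/2}(\psi-M(\ts)),\qquad m_\theta=P_\theta\bar\psi,\qquad x_\theta=\sqrt n\,m_\theta,\qquad X=\G_n\bar\psi.
\]
By Lemma~\ref{lem:basic}, $\|x_\theta-x_{\theta'}\|\asymp\sqrt n\,d_H(\theta,\theta')$. The set $\cS=\{x_\theta:\theta\in\Theta\}$ is compact and contains $0$. We show that both estimators are close to the projection of a Gaussian vector onto $\cS$.

\subsection{Quadratic approximation of the log-likelihood}

\begin{lem}\label{lem:quad}
There is a random variable $\Xi\ge0$ with $\E\,\Xi^2\le C$ such that, for all $\theta,\theta'\in\Theta$,
\begin{multline*}
 \Bigl|n\bigl(\mathcal L_n(\theta)-\mathcal L_n(\theta')\bigr)+\tfrac12\|X-x_\theta\|^2-\tfrac12\|X-x_{\theta'}\|^2\Bigr|\\
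 \le C(\varepsilon+s)\,\|x_\theta-x_{\theta'}\|\,\bigl(\Xi+\|x_\theta\|+\|x_{\theta'}\|\bigr),
\end{multline*}
where $s=\|m_\theta\|+\|m_{\theta'}\|\le C\beta$.
\end{lem}

\begin{proof}
Put $F_\theta=\ell_\theta-\ell_{\ts}$, $F=F_\theta-F_{\theta'}$, and $\rho=\|m_\theta-m_{\theta'}\|\le s$. By Lemma~\ref{lem:basic} and~\eqref{eq:env}, we have $|F|\le\rho\cW$, $|F_\theta|+|F_{\theta'}|\le s\cW$, and $e^{|F_\theta|}+e^{|F_{\theta'}|}\le\cW$. Hence
\[
 \frac{p_\theta-p_{\theta'}}{p_{\ts}}=F\int_0^1e^{tF_\theta+(1-t)F_{\theta'}}\,dt=F+\tfrac12F(F_\theta+F_{\theta'})+O(\rho s^2\cW).
\]
Integrating against $\bar\psi\,dP$ and against $dP$ gives
\begin{align}\label{eq:twoid}
 P[\bar\psi F]=m_\theta-m_{\theta'}+O(\rho s),\qquad PF=-\tfrac12P[F(F_\theta+F_{\theta'})]+O(\rho s^2).
\end{align}
In particular, $PF=O(\rho s)$. The projection of $F$ onto $\cP_L$ in $L^2(P)$ is $PF+\langle P[\bar\psi F],\bar\psi\rangle$. By~\eqref{eq:tame}, the residual is $\varepsilon\rho$ times a member of a tame family. Therefore
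\begin{align}\label{eq:F}
 F=\langle m_\theta-m_{\theta'},\bar\psi\rangle+(\varepsilon+s)\rho\,\widetilde g_{\theta,\theta'}
\end{align}
for a tame family $\{\widetilde g_{\theta,\theta'}\}$. Apply~\eqref{eq:F} to the pairs $(\theta,\theta')$, $(\theta,\ts)$, and $(\theta',\ts)$, and substitute in the second identity of~\eqref{eq:twoid}. This gives
\[
 PF=-\tfrac12\langle m_\theta-m_{\theta'},m_\theta+m_{\theta'}\rangle+O((\varepsilon+s)\rho s).
\]
Finally, $n(\mathcal L_n(\theta)-\mathcal L_n(\theta'))=nPF+\sqrt n\,\G_nF$. The lemma follows from~\eqref{eq:F}, with $\Xi=\sup|\G_n\widetilde g_{\theta,\theta'}|$.
\end{proof}

\subsection{Stability of the projection onto an arbitrary set}

The set $\cS$ may have singularities, and it changes with $n$ and $\beta$. The following bound does not depend on the set.

\begin{lem}\label{lem:proj}
Let $\cS\subset\R^N$ be compact with $0\in\cS$, let $G\sim\cN(0,I_N)$, and let $0<a<1$. With probability at least $1-2Na$, there is $\pi\in\cS$ such that
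\begin{align}\label{eq:growth}
 \|G-x\|^2\ge\|G-\pi\|^2+a\|x-\pi\|^2\qquad\text{for all }x\in\cS.
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of values of $G$ for which such a $\pi$ exists. It is closed because $\cS$ is compact. For $z\in\R^N$, choose a nearest point $\pi(z)\in\cS$, and put $F(z)=(1-a)z+a\pi(z)$. For $x\in\cS$,
\[
 \|F(z)-x\|^2-\|F(z)-\pi(z)\|^2=(1-a)\bigl(\|z-x\|^2-\|z-\pi(z)\|^2\bigr)+a\|x-\pi(z)\|^2.
\]
So $F(z)\in\mathcal A$. Adding the two nearest-point inequalities for $z$ and $z'$ gives $\langle\pi(z)-\pi(z'),z-z'\rangle\ge0$. Hence $\|F(z)-F(z')\|\ge(1-a)\|z-z'\|$, and $F$ multiplies outer volume by at least $(1-a)^N$. Since $0\in\cS$, we have $\|\pi(z)\|\le2\|z\|$, and so $\|F(z)\|\le(1+a)\|z\|$. It follows that $\mathcal A$ fills at least a fraction $((1-a)/(1+a))^N\ge1-2Na$ of every ball centered at $0$. The law of $G$ is a mixture of uniform laws on such balls.
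\end{proof}

\subsection{Proof of Theorem~\ref{thm:est}}

The bound on $\varepsilon_L$ is in Lemma~\ref{lem:perp}. Put $\zeta=\varepsilon+n^{-1/2}+\omega$.

\paragraph{Step 1: A good event.}
We use Bonis's theorem~\cite[Theorem~1]{bonis}. For i.i.d.\ centered vectors $V_i\in\R^N$ with identity covariance, it bounds the $2$-Wasserstein distance between $n^{-1/2}\sum_iV_i$ and $\cN(0,I_N)$ by $14N^{1/4}(\E\|V_1\|^4)^{1/2}n^{-1/2}$. Thus, on an enlarged probability space, there is $G\sim\cN(0,I_N)$ with $\E\|X-G\|^2\le C/n$. By Markov's inequality and Lemma~\ref{lem:proj}, with probability at least $1-\gamma$,
\[
 \|X\|+\Xi+\sqrt n\|X-G\|\le C_\gamma,\qquad\text{and~\eqref{eq:growth} holds with }a=\gamma/(4N).
\]
We work on this event. There $\|\pi\|\le2\|G\|\le C_\gamma$.

\paragraph{Step 2: Localization.}
Define three functions on $\cS$ by
\[
 \Lambda_0(x)=-\tfrac12\|G-x\|^2,\qquad\Lambda_1(x_\theta)=n\mathcal L_n(\theta),\qquad\Lambda_2(x_\theta)=-\tfrac n2Q_n(\theta).
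\]
Let $\widehat x_i$ maximize $\Lambda_i$, $i=1,2$. Lemma~\ref{lem:quad} with $\theta'=\ts$, together with $\varepsilon+s\le C\beta$, gives
\[
 0\le\langle X,\widehat x_1\rangle-\tfrac12\|\widehat x_1\|^2+C\beta\|\widehat x_1\|(\Xi+\|\widehat x_1\|).
\]
For small $\beta$ this yields $\|\widehat x_1\|\le4(\|X\|+\Xi)$, which is~\eqref{eq:rate}. Next, $\Lambda_2(x)=-\frac12(X-x)^\top(I+E)(X-x)$, where $E=\Sigma^{1/2}\Omega\Sigma^{1/2}-I$. We have $\|E\|_{\mathrm{op}}\le C\omega\le\frac12$ if $\omega_0$ is small. Comparison with $x=0$ gives $\|\widehat x_2\|\le3\|X\|$.

\paragraph{Step 3: Comparison.}
Let $x,x'\in\{\pi,\widehat x_1,\widehat x_2\}$. For these points, $s\le C_\gamma n^{-1/2}$. By Lemma~\ref{lem:quad}, the formula for $\Lambda_2$, and the bound on $\|X-G\|$,
\begin{align}\label{eq:lip}
 |(\Lambda_i-\Lambda_0)(x)-(\Lambda_i-\Lambda_0)(x')|\le C_\gamma\zeta\|x-x'\|,\qquad i=1,2.
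\end{align}
Combining this with~\eqref{eq:growth},
\[
 0\le\Lambda_i(\widehat x_i)-\Lambda_i(\pi)\le-\tfrac a2\|\widehat x_i-\pi\|^2+C_\gamma\zeta\|\widehat x_i-\pi\|.
\]
Hence $\|\widehat x_i-\pi\|\le C_\gamma\zeta$ for $i=1,2$, which proves~\eqref{eq:close}. Since $\Lambda_2(\widehat x_1)\le\Lambda_2(\widehat x_2)$, \eqref{eq:lip} also gives $\Lambda_1(\widehat x_1)-\Lambda_1(\widehat x_2)\le C_\gamma\zeta\|\widehat x_1-\widehat x_2\|$. This proves~\eqref{eq:gap}.\qed

\section{Asymptotic sufficiency}\label{app:suff}

\subsection{Proof of the upper bounds in Theorem~\ref{thm:suff}}\label{app:upper}

We treat parts 1 and 2 together. In both cases,
\[
 \sqrt n\,(\ell_\theta^\perp-\ell^\perp_{\theta'})=\epsilon\,\rho(\theta,\theta')\,g_{\theta,\theta'},
\]
with $g_{\theta,\theta'}$ in a tame family $\mathcal F$. For part 1, use~\eqref{eq:perp} with $J=L$, $\epsilon=\sqrt n\beta^{L+1}$, and $\rho=\Delta$. We may assume there that $\epsilon\le1$. For part 2, use~\eqref{eq:tame} with $\epsilon=\varepsilon_L(\beta)$ and $\rho=\sqrt n\,d_M$. In either case,
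\begin{align}\label{eq:both}
 \rho+\sqrt n\,\beta^{L+1}\Delta\le C(1+\sqrt n\,d_M).
\end{align}

\paragraph{Step 1: An approximate factorization.}
Let $\bar\theta=\bar\theta(M_n)$ be a measurable minimizer of $\|M_n-M(\cdot)\|$ over $\Theta$. Then $d_M(\theta,\bar\theta)\le2\|M_n-M(\theta)\|$ for every $\theta$. Empirical means of elements of $\cP_L$ are functions of $M_n$, so
\[
 \sum_i(\ell_\theta-\ell_{\bar\theta})(y_i)=a_\theta(M_n)+Z_\theta,\qquad Z_\theta=n(\widehat P_n-P_{\bar\theta})(\ell_\theta^\perp-\ell^\perp_{\bar\theta}),
\]
for a deterministic function $a_\theta$. Put
\[
 F_1=\rho(\theta,\bar\theta),\qquad F_2=\sup_{g\in\mathcal F}\sqrt n\,|(\widehat P_n-P_{\bar\theta})g|.
\]
Then $|Z_\theta|\le\epsilon F_1F_2\le\frac\epsilon2(F_1^2+F_2^2)$. Note that $F_1$ depends only on $(\theta,M_n)$, and that $F_2$ does not depend on $\theta$. By Lemma~\ref{lem:basic},
\[
 F_2\le\sup_{g\in\mathcal F}|\G_n^\theta g|+C\sqrt n\,(d_M+\beta^{L+1}\Delta)(\theta,\bar\theta).
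\]
Tameness, \eqref{eq:both}, and $n\,\E_\theta\|M_n-M(\theta)\|^2\le C$ now give $\E_\theta(F_1^2+F_2^2)\le C$.

\paragraph{Step 2: A minorant that factorizes exactly.}
Define
\[
 \widetilde p_\theta(\cY)=\exp\Bigl(a_\theta(M_n)-\tfrac\epsilon2F_1^2\Bigr)\cdot\Bigl(e^{-\epsilon F_2^2/2}\prod_ip_{\bar\theta}(y_i)\Bigr).
\]
The first factor is a positive function of $(\theta,M_n)$, and the second does not depend on $\theta$. Moreover,
\[
 \frac{\widetilde p_\theta(\cY)}{\prod_ip_\theta(y_i)}=\exp\Bigl(-Z_\theta-\tfrac\epsilon2(F_1^2+F_2^2)\Bigr)\in\bigl[1-\epsilon(F_1^2+F_2^2),\,1\bigr].
\]
So $\widetilde p_\theta$ is the density of a measure $\widetilde\PP_\theta\le\PP_\theta$ of mass at least $1-C\epsilon$.

\paragraph{Step 3: The kernel.}
By the factorization, all the measures $\widetilde\PP_\theta$ share one conditional law $\mathsf K$ of $\cY$ given $M_n$. The image of $\widetilde\PP_\theta$ under $\cY\mapsto(M_n,\cY)$ is then a minorant of both $\mathrm{Law}_\theta(M_n,\cY)$ and $\mathrm{Law}_\theta(M_n,\cY')$. These two laws are therefore within $C\epsilon$ in total variation.\qed

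\subsection{A uniform central limit theorem in total variation}

\begin{lem}\label{lem:clt}
Fix $J$, and let $\Psi=(H_1,\dots,H_J)$. As $n\to\infty$, the total-variation distance between the law of $\G_n^\theta\Psi$ under $\PP_\theta$ and $\cN(0,\Sigma_J(\theta))$ tends to zero, uniformly in $\theta\in\Theta$ and $\beta\le\beta_0$.
\end{lem}

\begin{proof}
We use Prokhorov's theorem~\cite{prokhorov} in its multivariate form (see~\cite{bally}). For i.i.d.\ vectors with finite nonsingular covariance, it states that the central limit theorem holds in total variation if some partial sum has a nonzero absolutely continuous component.

Let $\nu$ be the uniform law on the unit ball of $\R^d$. No nontrivial linear combination of the coordinates of $\Psi$ is constant, so the vectors $D\Psi(y)v$ span the target space. For large $k$, the polynomial map $(y_1,\dots,y_k)\mapsto\sum_i\Psi(y_i)$ is thus a submersion at some point, and hence almost everywhere. So Prokhorov's theorem applies to $\Psi$ under $\nu$.

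It suffices to prove the lemma along a subsequence of an arbitrary sequence $(\theta_n,\beta_n)$. We may assume that $\Sigma_J(\theta_n)\to\Sigma_*\succ0$. By~\eqref{eq:env}, $P_\theta=a\nu+(1-a)P'_\theta$ for a fixed $a\in(0,1)$ and probability measures $P_\theta'$. With probability tending to one, at least $k_n=\lfloor an/2\rfloor$ observations come from the component $\nu$. Condition on this event. Then $\G_n^{\theta_n}\Psi=V_n+V_n'$, where $V_n$ is $n^{-1/2}$ times the centered sum over the first $k_n$ of these observations, and $V_n'$ is independent of $V_n$.

By Prokhorov's theorem, $V_n$ converges in total variation to a nondegenerate Gaussian vector $V$, which we take independent of $V_n'$. By Lindeberg's theorem, $V_n+V_n'\toD\cN(0,\Sigma_*)$, and so $V+V_n'$ has the same limit. The densities of $V+V_n'$ are uniformly bounded and uniformly Lipschitz, so they converge pointwise. Scheff\'e's lemma gives convergence in total variation.
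\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
By the upper bound in Theorem~\ref{thm:suff}, we may replace $\cY$ by $M_n$. By Lemmas~\ref{lem:clt} and~\ref{lem:basic}, the law of $M_n$ is within $o(1)+C\beta$ of $\cN(M(\theta),\Sigma_L^{(0)}/n)$ in total variation, uniformly in $\theta$.
\end{proof}

\subsection{Proof of the lower bounds in Theorem~\ref{thm:suff}}

\begin{lem}[Two-point bound]\label{lem:two}
Let $L\ge r$, and fix $J>L$ and $C'<\infty$. There are $c_1,c,n_0,\beta_0>0$ such that the following holds. If $n\ge n_0$, $\beta\le\beta_0$, and a pair $\theta_0,\theta_1\in\Theta$ satisfies $\sqrt n\,d_M\le c_1$ and $\beta^J\Delta\le C'e$, then $\eta_{n,L}(\beta)\ge c\sqrt n\,e(\theta_0,\theta_1)$.
\end{lem}

\begin{proof}
We may assume $e>0$. Let a kernel $\mathsf K$ achieve error $\eta$. Since $\sqrt n\,e\le C\sqrt n\,d_M\le Cc_1$, we may also assume $\eta\le1/576$. Let $\PP_i$ and $\mathbb Q_i$ be the laws of $(M_n,\cY)$ and $(M_n,\cY')$ under $\theta_i$. Let $\Lambda=\log(d\PP_1/d\PP_0)$, and let $b$ be the likelihood ratio of the two laws of $M_n$. Then $\mathbb Q_1=b(M_n)\,\mathbb Q_0$.

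\paragraph{Step 1: The log-likelihood ratio is nearly a function of $M_n$.}
We have $\PP_0(b>8)\le1/8$ and
\[
 \int_{\{b\le8\}}\bigl|\exp(\Lambda)-b\bigr|\,d\PP_0\le2\,\TV(\PP_1,\mathbb Q_1)+16\,\TV(\PP_0,\mathbb Q_0)\le18\eta.
\]
By Lemma~\ref{lem:basic}, $\chi^2(\PP_1,\PP_0)\le\exp(Cc_1^2)-1\le1/32$ if $c_1$ is small. So $\PP_0(\exp(\Lambda)<1/2)\le1/8$. By Markov's inequality, with $\PP_0$-probability at least $5/8$ we have both $\exp(\Lambda)\ge1/2$ and $|\exp(\Lambda)-b|\le144\eta$. On this event, $b\ge1/4$ and $|\Lambda-\log b(M_n)|\le576\eta$.

\paragraph{Step 2: Anti-concentration.}
Write $\G_n=\G_n^{\theta_0}$. By~\eqref{eq:perp}, $\Lambda$ is a function of $M_n$ plus $\sqrt n\,\G_n\pi+\sqrt n\,\beta^{J+1}\Delta\,\G_ng$, where $\pi=\pi^J_{\theta_1,\theta_0}$. We have $\beta^{J+1}\Delta\le C'\beta e$. Hence $\|\pi\|_{L^2(\phi)}\ge e/2$ for small $\beta$, and the last term is at most $C\beta\sqrt n\,e$ in absolute value with probability at least $7/8$. So, for some measurable function $b_1$, with probability at least $1/2$,
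\begin{align}\label{eq:anti}
 \bigl|\G_n(\pi/e)-b_1(\G_n\psi)\bigr|\le\frac{576\,\eta}{\sqrt n\,e}+C\beta.
\end{align}
The function $\pi/e$ is a combination of $H_{L+1},\dots,H_J$ whose coefficient vector has norm at least $c$. Under the Gaussian approximation of Lemma~\ref{lem:clt}, the conditional variance of $\G_n(\pi/e)$ given $\G_n\psi$ is at least $c^2\lambda_{\min}(\Sigma_J(\theta_0))$. Hence there is $c_2>0$ such that, for $n\ge n_0$ and any $b_1$, the left side of~\eqref{eq:anti} is at most $c_2$ with probability less than $1/2$. The right side must therefore exceed $c_2$. For small $\beta$ this gives $\eta\ge c\sqrt n\,e$.
\end{proof}

\paragraph{Lower bound in part 2.}
By Lemma~\ref{lem:perp}, we may assume $\varepsilon_L(\beta)\ge c\beta^s$. Choose a pair with $e\ge\frac12\varepsilon_Ld_H\ge c\,\varepsilon_Ld_M>0$, and fix $J>\max\{L,s+r\}$. Then $\beta^J\Delta\le C\beta^{s}d_M\le C'e$. Take $n=\lfloor c_1^2/d_M^2\rfloor$. Since $d_M\le C\beta$, we have $n\ge n_0$ for small $\beta$. Lemma~\ref{lem:two} gives $\eta_{n,L}\ge c\,\varepsilon_L$.\qed

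\paragraph{Part 3.}
Fix $\beta$. Since $L<\rst$, there are $k>L$ and pairs $(\theta_j,\theta_j')$ with $a_j\triangleq\|T_k(\theta_j)-T_k(\theta_j')\|>j\,\Delta_L(\theta_j,\theta_j')$. The numbers $a_j$ are bounded. Put $n_j=\lceil j/a_j^2\rceil$. Then
\[
 n_j\to\infty,\qquad\sqrt{n_j}\,a_j\to\infty,\qquad\sqrt{n_j}\,d_M(\theta_j,\theta'_j)\to0.
\]
The empirical mean of $H_k$ separates the two parameters. Hence $\TV(\PP_{\theta_j},\PP_{\theta_j'})\to1$ and $\sqrt{n_j}\,d_H(\theta_j,\theta_j')\to\infty$. On the other hand, by Lemmas~\ref{lem:clt} and~\ref{lem:basic}, the two laws of $M_{n_j}$ are within $C\beta+o(1)$ in total variation. The triangle inequality gives $1-o(1)\le2\eta_{n_j,L}+C\beta$.

For large $j$, the Hellinger balls of radius $t/\sqrt{n_j}$ around $\theta_j$ and $\theta_j'$ are disjoint. So the two error probabilities of $\check\theta_{n_j}$ sum to at least $1-C\beta-o(1)$.\qed

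\section{Local theory}\label{app:local}

In Sections~\ref{app:const} and~\ref{app:limit}, $\Theta=\Theta_\star$ and $r=\rloc=\rst$. Derivatives are taken at $\ts$. Let $B:W\to\R^N$ be the injective map whose $k$-th block is $Bu=B_ku_k$ for $k\le r$, and zero for $k>r$. Then $\cJ=B^\top(\Sigma_L^{(0)})^{-1}B$.

\subsection{Proof of Theorem~\ref{thm:const}}\label{app:const}

\paragraph{Step 1: The leading non-polynomial term is a cumulant.}
The part of degree $j$ of $\ell_\theta^{(j)}$ is obtained by replacing each $H_k(y)$ in~\eqref{eq:series} by $y^{\otimes k}$. This turns $\ell_\theta$ into $\log\E\exp(\beta\langle y,A(Z)\theta\rangle)$. Hence $\ell_\theta^{(j)}-\langle\kappa_j(\theta),H_j\rangle/j!\in\cP_{j-1}$, and~\eqref{eq:perp} with $J=L+1$ reads
\begin{align}\label{eq:cum}
 \ell_\theta^\perp-\ell_{\theta'}^\perp=\frac{\beta^{L+1}}{(L+1)!}\langle\kappa_{L+1}(\theta)-\kappa_{L+1}(\theta'),H_{L+1}\rangle+O(\beta^{L+2}\Delta\,\cW).
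\end{align}
Take $\theta=\ts+th$ and $\theta'=\ts$, divide by $t$, and let $t\to0$. Modulo $\cP_L$, the score $S_h=\partial_h\ell_\theta$ equals
\[
 \frac{\beta^{L+1}}{(L+1)!}\langle D\kappa_{L+1}[h],H_{L+1}\rangle+O(\beta^{L+2}\|h\|\cW).
\]

\paragraph{Step 2: The information gap.}
We have $P_{\ts}S_h=0$ and $P_{\ts}[\psi S_h]=DM[h]$. So, as in~\cite{bbe}, $h^\top\cI_{\mathrm{GMoM}}h$ is the squared norm of the projection of $S_h$ onto $\cP_L$ in $L^2(P_{\ts})$. The left side of~\eqref{eq:infogap} is then the squared distance from $S_h$ to $\cP_L$. Since $\Sigma_{L+1}=\Sigma_{L+1}^{(0)}+O(\beta)$, the squared distance from $\langle v,H_{L+1}\rangle$ to $\cP_L$ is $((L+1)!+O(\beta))\|v\|^2$. This proves~\eqref{eq:infogap}.

\paragraph{Step 3: The relative loss.}
The map $DT_k$ vanishes on $U_j$ for $j>k$. Hence $DM\,\Sb^{-1}=B+O(\beta)$ on $W$. Together with~\eqref{eq:infogap}, this gives
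\begin{align}\label{eq:scaled}
 \Sb^{-1}\cI_{\mathrm{GMoM}}\Sb^{-1}=\cJ+O(\beta),\qquad\Sb^{-1}\cI_\beta\Sb^{-1}=\cJ+O(\beta).
\end{align}
Now $\mathcal E_{\mathrm{op}}=\max_h h^\top(\cI_\beta-\cI_{\mathrm{GMoM}})h/h^\top\cI_{\mathrm{GMoM}}h$. Substituting $h=\beta^r\Sb^{-1}u=u_r+O(\beta\|u\|)$, we get
\[
 \mathcal E_{\mathrm{op}}=\beta^{2L+2-2r}\max_{\|u\|=1}\frac{\|D\kappa_{L+1}[u_r]\|^2/(L+1)!+O(\beta)}{\sum_{k\le r}\|B_ku_k\|^2/k!+O(\beta)}=\SNR^{L+1-r}(\Gamma_L+O(\beta)).
\]

\paragraph{Step 4: Sharpness.}
Let $\Gamma_L>0$, and fix $h\in U_r$ with $D\kappa_{L+1}[h]\ne0$. Consider the pair $(\ts+th,\ts)$. As $t\to0$, we have $d_M/t\to\|DM[h]\|\le C\beta^r$, while $\liminf e/t\ge c\beta^{L+1}$ by~\eqref{eq:cum}. With Lemma~\ref{lem:perp}, this proves part 2.

If $\ts$ is regular, consider instead the pair $(\ts+\varphi^{-1}(th),\ts)$. By Lemma~\ref{lem:chart}, its moments of order less than $r$ agree. So, for $0<t\le t_0$ and small $\beta$,
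\[
 d_M\le C\beta^rt,\qquad\Delta\le Ct,\qquad e\ge c\beta^{L+1}t.
\]
Take $t=t_1\min\{1,n^{-1/2}\beta^{-r}\}$ for a small constant $t_1$. Lemma~\ref{lem:two} with $J=L+1$ gives the lower bound in part 3. The upper bound is in Theorem~\ref{thm:suff}.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

Put $\tau_n=n^{-1/2}\beta^{-r}\to0$, $u(w)=\sqrt n\,\Sb\varphi(w)$, $\widehat u=u(\widehat w)$, and $Y_n=\sqrt n(M_n-M(\ts))$. By Lemmas~\ref{lem:clt} and~\ref{lem:basic}, $Y_n\toD\cN(0,\Sigma_L^{(0)})$.

\paragraph{Step 1: The model is asymptotically linear in $u$.}
By~\eqref{eq:chart},
\begin{align}\label{eq:ulip}
 \|u(w)-u(w')\|\le C\sqrt n\,d_M(\ts+w,\ts+w').
\end{align}
For $k\le r$, Lemma~\ref{lem:chart} gives
\[
 T_k(\ts+w)-T_k(\ts)=\sum_{j\le k}DT_k[\varphi_j]+O\Bigl(\sum_{j\le k}\|\varphi_j\|^2\Bigr).
\]
For $k>r$, the left side is $O(\|\varphi\|)$. Since $\varphi_j=u_j/(\sqrt n\beta^j)$, we obtain
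\begin{align}\label{eq:lin}
 \sqrt n\,\bigl(M(\ts+w)-M(\ts)\bigr)=Bu+O\bigl(\beta\|u\|+\tau_n\|u\|^2\bigr),\qquad u=u(w).
\end{align}

\paragraph{Step 2: Moment coordinates.}
Consider GMoM with a block-isotropic limiting weight $\Omega$, and write $\|v\|_\Omega^2=v^\top\Omega v$. Comparing the criterion with its value at $\ts$ and using~\eqref{eq:ulip}, we get $\widehat u=O_{\PP}(1)$. Because $\tau_n\to0$, the point $u^0=B^\dagger Y_n$ is of the form $u(w)$, $\|w\|\le\delta$, with probability tending to one. By~\eqref{eq:lin},
\[
 \|Y_n-B\widehat u\|_\Omega^2\le\|Y_n-Bu^0\|_\Omega^2+o_{\PP}(1).
\]
Since $B$ is block diagonal and $\Omega$ is scalar on each block, $Bu^0$ is the $\Omega$-orthogonal projection of $Y_n$ onto the range of $B$. Therefore
\[
 \widehat u=B^\dagger Y_n+o_{\PP}(1)\toD\cN(0,\cJ^{-1}).
\]
The same expansion holds for the MLE, by~\eqref{eq:ulip} and Theorem~\ref{thm:est} with the weight $(\Sigma_L^{(0)})^{-1}$.

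By~\eqref{eq:scaled}, every limit point of the bounded sequence $\cI_\beta^{1/2}\Sb^{-1}\cJ^{-1/2}$ is orthogonal. Hence, for any random vectors $v_n$ in $W$,
\begin{align}\label{eq:iff}
 \cI_\beta^{1/2}\Sb^{-1}v_n\toD\cN(0,I_W)\quad\Longleftrightarrow\quad v_n\toD\cN(0,\cJ^{-1}).
\end{align}
This proves part 1.

\paragraph{Step 3: Linear coordinates.}
Let $r\ge2$, and put $\lambda_n=\sqrt n\,\beta^2\tau_n^2=(n\,\SNR^{2r-2})^{-1/2}$. The map $T_1$ is linear, and $T_2(\ts+w)=T_2(\ts)+DT_2[w]+T_2(w)$. So, with $\mathsf q(w)=\Phi_2(0,T_2(w))$,
\[
 \varphi_1(w)=w_1,\qquad\varphi_2(w)=w_2+\mathsf q(w),\qquad\varphi_k(w)=w_k+O(\|w\|^2)\quad(k\ge3).
\]
By Step 2, $\varphi(\widehat w)=\tau_n(\widehat u_r+o_{\PP}(1))$, and hence also $\widehat w=\tau_n(\widehat u_r+o_{\PP}(1))$. Therefore
\begin{align}\label{eq:curv}
 \sqrt n\,\Sb\widehat w=\widehat u-\lambda_n\bigl(\mathsf q(\widehat u_r)+o_{\PP}(1)\bigr).
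\end{align}
For $r=2$ we have $\lambda_n=\tau_n\to0$, and part 3 follows from~\eqref{eq:iff}.

\paragraph{Step 4: The curvature does not vanish.}
Let $r\ge3$ and $0\ne h\in U_r$. By Lemma~\ref{lem:chart}, $T_1$ and $T_2$ are constant along the curve $\ts+\varphi^{-1}(th)=\ts+th+t^2g+O(t^3)$. Comparing the coefficients of $t^2$ gives $DT_1[g]=0$ and $DT_2[g]=-T_2(h)$. Hence $g\in V_2$, $\mathsf q(h)=-\Pi_{U_2}g$, and $B_2\mathsf q(h)=T_2(h)$. Thus $\mathsf q(h)=B_2^\dagger T_2(h)$, and
\[
 \tr B_2\mathsf q(h)=\E\|A(Z)h\|^2>0.
\]
The inequality is strict because $A(Z)h=0$ almost surely would force $DT_r[h]=0$. With~\eqref{eq:curv}, this proves part 2.

If $\lambda_n\to0$, the classical limit follows from~\eqref{eq:iff}. Otherwise, a subsequence of $\lambda_n$ tends to some $\lambda\in(0,\infty]$. Along it, $\sqrt n\,\Sb\widehat w$ either has a limit with nonzero mean or is not tight. By~\eqref{eq:iff}, the classical limit fails. This proves part 3.\qed

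\subsection{Proof of Corollary~\ref{cor:global}}

Comparing the GMoM criterion with its value at $\ts$ gives $d_M(\gmom,\ts)=O_{\PP}(n^{-1/2})$. For the MLE, apply~\eqref{eq:rate} on $\Theta$ with the cutoff $\max\{L,\rst(\Theta)\}$. By Lemma~\ref{lem:basic}, this gives the same bound. So both estimators satisfy $\Delta_g(\widehat\theta,\ts)=O_{\PP}(n^{-1/2}\beta^{-g})=o_{\PP}(1)$. With probability tending to one, each is therefore equivalent to a point of $\Theta_\star$. Both criteria are constant on equivalence classes, so that point optimizes the criterion over $\Theta_\star$.\qed

\section{Proof of Theorem~\ref{thm:noise}}\label{app:noise}

Replace $\phi$ by $f$, and let envelopes be functions of the form $C\cW_0^C$. Write $r=\rst$ and $\Delta=\Delta_r$.

\paragraph{Step 1: Expansions.}
We now have $R_\theta(y)=\E f(y-\beta A(Z)\theta)/f(y)$. For small $\beta$, Assumption~\ref{ass:noise} and Taylor's theorem give the series in~\eqref{eq:series} and the bounds~\eqref{eq:env} and~\eqref{eq:hermite}. The proof of Lemma~\ref{lem:taylor} uses only these facts, Proposition~\ref{prop:finite}, and the inclusion $\cP_i\cP_j\subseteq\cP_{i+j}$. So that lemma and~\eqref{eq:perp} remain valid.

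\paragraph{Step 2: Basic estimates.}
At $\beta=0$, the covariance of $\psi$ is the Gram matrix of a basis. Part 1 of Lemma~\ref{lem:basic} therefore follows as before, with this matrix as $\Sigma_L^{(0)}$. Next,
\[
 R_\theta-R_{\theta'}=v+O(\beta^{L+1}\Delta\,\cW),\qquad v=\sum_{k=1}^L\frac{\beta^k}{k!}\langle T_k(\theta)-T_k(\theta'),H_k\rangle.
\]
All derivatives of $f$ are integrable, and the Fourier transform of $f$ does not vanish near $0$. Hence the partial derivatives $\partial^\alpha f$ are linearly independent, and $\int vf=0$. Linear independence gives $\|v\|_{L^2(f)}\ge c\beta^r\Delta$. Since $v$ lies in the span of $\psi$, we also have $\|\int\psi vf\|\asymp\|v\|_{L^2(f)}$ and $|v|\le\|v\|_{L^2(f)}\cW$. Because $L\ge r$, it follows for small $\beta$ that
\[
 d_M\asymp\|v\|_{L^2(f)}\ge c\beta^r\Delta,\qquad|R_\theta-R_{\theta'}|\le d_M\cW.
\]
Parts 2 and 3 of Lemma~\ref{lem:basic} follow as before.

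\paragraph{Step 3: Conclusion.}
By Step 2 and~\eqref{eq:perp} with $J=L$, the representation~\eqref{eq:tame} holds with $\beta^{L+1-r}$ in place of $\varepsilon_L(\beta)$. Appendix~\ref{app:est} and the second case of Appendix~\ref{app:upper} use the noise law only through~\eqref{eq:env}, Lemma~\ref{lem:basic}, and~\eqref{eq:tame}. They therefore prove the theorem.\qed

\end{document}
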